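\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{qst}[thm]{Question}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mo}{<_M}
\newcommand{\wo}{\leq_S}
\newcommand{\swo}{<_S}
\newcommand{\rf}{\leq_{\mathrm{RF}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ord}{\mathrm{Ord}}

\begin{document}
\title{The Linearity of the Mitchell Order\\ on Irreducible Ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This paper concerns the largest class of ultrafilters on which the Mitchell order could be linear. (All ultrafilters here are countably complete.) Goldberg \cite{MO} derived from the {\it Ultrapower Axiom} that the Mitchell order is linear on normal ultrafilters, on Dodd solid ultrafilters, and, if \(2^{<\lambda}=\lambda\), essentially on the normal fine ultrafilters on \(P(\lambda)\). He later eliminated the cardinal arithmetic from the last result \cite[Section 10]{Frechet}.

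Two obstacles limit any such theorem. The first is that isomorphic nonprincipal ultrafilters are incomparable, so one must pick a single representative of each isomorphism type. We use the {\it minimal} one. The second is that if the ultrapower by \(W\) is a proper iterated ultrapower beginning with \(U\), then \(U\) and \(W\) are incomparable. An ultrafilter with no such decomposition is {\it irreducible}. As Goldberg observed \cite[Section 8.3]{SO17}, the most one can hope for is therefore that the minimal irreducible ultrafilters are linearly ordered. Up to the choice of representatives, this is the {\it Irreducible Ultrafilter Hypothesis} of \cite{UA}.

The hypothesis holds in the iterable Mitchell-Steel models by a theorem of Schlutzenberg \cite{Schlutzenberg}, who showed by fine structural methods that each irreducible ultrafilter there is isomorphic to an extender on the sequence; see \cite[Theorems 4.3.1 and 4.3.2]{UA}. Whether it extends to Woodin's models at the finite levels of supercompactness is left open in \cite[Section 4.3]{UA}. One would like an abstract proof.

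\begin{qst}\label{question}
Does the Ultrapower Axiom imply the Irreducible Ultrafilter Hypothesis?
\end{qst}

We show that under GCH the answer is yes.

\begin{thm}[Ultrapower Axiom]\label{main}
Assume \textnormal{GCH}. Then the Mitchell order wellorders the minimal irreducible ultrafilters. No larger class of nonprincipal minimal ultrafilters is linearly ordered by it.
\end{thm}

Woodin's models satisfy both the Ultrapower Axiom and GCH (see \cite[Theorem 2.4]{MO}), so the Irreducible Ultrafilter Hypothesis holds in them.

The proof needs much less than GCH, and it determines the Mitchell order on reducible ultrafilters as well. An uncountable cardinal is {\it Fr\'echet} if it carries a uniform ultrafilter. Let us call a cardinal \(\lambda\) {\it tame} if it is a strong limit or \(\lambda=\gamma^+=2^\gamma\) for some \(\gamma\). Unless \(\lambda\) is weakly inaccessible, this just says that \(2^{<\lambda}=\lambda\). Below, \(\mo\) is the Mitchell order, \(\swo\) is the seed order, which is a wellorder, and \(\rf\) is the Rudin-Frol\'ik order.

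\begin{thm}[Ultrapower Axiom]\label{general}
Suppose every Fr\'echet cardinal less than or equal to \(\lambda\) is tame. Let \(U\) be a nonprincipal uniform ultrafilter on a cardinal \(\mu\leq\lambda\), and let \(W\) be any ultrafilter on \(\lambda\). Then \(U\mo W\) if and only if \(U\swo A\) for every minimal irreducible \(A\rf W\).
\end{thm}

This falls short of a complete answer to Question \ref{question}, since we have not been able to remove the tameness hypothesis. We do not know whether the Ultrapower Axiom allows a Fr\'echet cardinal that is not tame. It does imply that \(\gamma^+\) is tame whenever \(\gamma^{++}\) is Fr\'echet, and that all cardinals above a supercompact are tame \cite{GCH}.

The earlier linearity proofs compute one ultrafilter from a piece of the other's extender that lies in the other's ultrapower. We do not know that irreducible ultrafilters are Dodd solid, and we argue differently. Our main step is that {\it the intersection of the ranges of two internal ultrapower embeddings in a comparison is again the range of an internal ultrapower embedding}.

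Section 2 collects the results of Goldberg on which we rely. Section 3 proves the intersection theorem, and Section 4 deduces Theorems \ref{main} and \ref{general} from it.

\section{The Ultrapower Axiom}
We write \(j_U:V\to M_U\) for the ultrapower by \(U\), and \(U\mo W\) if \(U\in M_W\). The {\it size} of \(U\) is the least cardinality of a set in \(U\), and \(U\) is {\it uniform} if all its sets have that cardinality. Recall that a nonprincipal ultrafilter is never in its own ultrapower, and that if \(j_U\restriction\mu\in M_U\), then \(M_U\) is closed under \(\mu\)-sequences.

\begin{defn}
Let \(j:M\to N\) be an elementary embedding of inner models. A point \(x\) {\it generates} \(N\) over \(j\) if \(N=\{j(f)(x):f\in M\}\). If there is such a point, \(j\) is an {\it ultrapower embedding}: it is the ultrapower of \(M\) by the \(M\)-ultrafilter derived from \(j\) using \(x\). It is {\it internal} if this ultrafilter is in \(M\), or equivalently, if \(j\) is definable over \(M\) from parameters.
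\end{defn}

We apply the words ``size'' and ``irreducible'' to internal ultrapower embeddings through the associated ultrafilters. Internal ultrapower embeddings are closed under composition. If \(e\) is an ultrapower embedding and \(k\circ e\) is an internal ultrapower embedding, then \(e\) is internal, because every ultrafilter derived from \(e\) is also derived from \(k\circ e\).

\begin{defn}
A {\it comparison} of ultrafilters \(U_0,U_1\) consists of internal ultrapower embeddings \(k_0:M_{U_0}\to N\) and \(k_1:M_{U_1}\to N\) with \(k_0\circ j_{U_0}=k_1\circ j_{U_1}\). The {\it Ultrapower Axiom} asserts that any two ultrafilters have a comparison. For ultrafilters on ordinals, \(U_0\wo U_1\) means that \(k_0([\id]_{U_0})\leq k_1([\id]_{U_1})\) for some comparison.
\end{defn}

In speaking of the seed order we identify an ultrafilter on an ordinal with the ultrafilter it generates on any larger ordinal. If \(U_0\wo U_1\) and \(U_1\) concentrates on \(\delta\), then so does \(U_0\).

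\begin{defn}
We write \(D\rf W\) if there is an internal ultrapower embedding \(k:M_D\to M_W\) with \(k\circ j_D=j_W\). A nonprincipal \(W\) is {\it irreducible} if every \(D\rf W\) is principal or isomorphic to \(W\). A uniform ultrafilter \(W\) on a cardinal is {\it minimal} if \([\id]_W\) is the least ordinal generating \(M_W\) over \(j_W\).
\end{defn}

Each ultrafilter is isomorphic to exactly one minimal ultrafilter. The next two theorems are due to Goldberg. The first is a theorem of ZFC; see \cite[Chapter 3]{UA} or \cite{SO18}.

\begin{thm}\label{DJ}
Let \(h,i:M\to N\) be elementary embeddings of inner models, with \(h\) definable over \(M\) from parameters. Then \(h(\alpha)\leq i(\alpha)\) for every ordinal \(\alpha\).
\end{thm}

\begin{thm}[Ultrapower Axiom]\label{facts}\
\begin{enumerate}[(1)]
\item \textnormal{(\cite[Chapter 3]{UA}, \cite{SO18})} The seed order wellorders the ultrafilters on any ordinal \(\delta\). Moreover \(A\swo U\) if and only if there are ultrafilters \(A_\alpha\) on \(\alpha\), for \(0<\alpha<\delta\), such that
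\[A=\{X\subseteq\delta:\{\alpha:X\cap\alpha\in A_\alpha\}\in U\}.\]
\item \textnormal{(\cite[Chapter 5]{UA}, \cite{RF})} Any two ultrafilters have a comparison \(k_0,k_1\) whose target \(N\) is the hull of the union of the two ranges, and such that for any comparison \(k_0',k_1'\) of them with target \(N'\), there is an internal ultrapower embedding \(h:N\to N'\) with \(h\circ k_0=k_0'\) and \(h\circ k_1=k_1'\).
\item \textnormal{(\cite[Chapter 5]{UA})} An ultrafilter has only finitely many Rudin-Frol\'ik predecessors up to isomorphism.
\item \textnormal{(Irreducibility Theorem, \cite[Chapter 8]{UA})} Let \(W\) be irreducible of size \(\lambda\). If \(\lambda\) is a successor cardinal, then \(M_W\) is closed under \(\lambda\)-sequences. If \(\lambda\) is a strong limit cardinal, then \(M_W\) is closed under \({<}\lambda\)-sequences.
\end{enumerate}
\end{thm}

We will use the Irreducibility Theorem only through the following immediate consequence.

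\begin{lma}[Ultrapower Axiom]\label{closure}
If \(W\) is irreducible and its size \(\lambda\) is tame, then \(M_W\) is closed under \(2^\gamma\)-sequences for every cardinal \(\gamma<\lambda\).\qed
\end{lma}

\begin{lma}\label{RFseed}
If \(A\) is minimal, \(B\) is an ultrafilter on an ordinal, and \(A\rf B\), then \(A\wo B\).
\begin{proof}
Let \(k:M_A\to M_B\) witness \(A\rf B\), so that \(k\) and the identity form a comparison. Choose \(f\) with \(k([\id]_A)=j_B(f)([\id]_B)\), and let \(y\) be the least ordinal with \(k([\id]_A)=j_B(f)(y)\). Then \(y\) is in the range of \(k\), and \(k^{-1}(y)\) generates \(M_A\). Therefore \(k([\id]_A)\leq y\leq[\id]_B\).
\end{proof}
\end{lma}

\section{Factors of an ultrapower}
In this section \(j:V\to N\) is an ultrapower embedding.

\begin{defn}
A class \(H\subseteq N\) is a {\it hull} if \(j[V]\subseteq H\) and \(H\) is closed under all the functions \(j(f)\), in any finite number of variables. By \L o\'s's theorem a hull is an elementary substructure of \(N\). We let \(k_H:M_H\to N\) be the inverse of its transitive collapse and put \(j_H=k_H^{-1}\circ j\). The hull \(H\) is a {\it factor} of \(j\) if the ultrapower embedding \(k_H\) is internal to \(M_H\).
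\end{defn}

Clearly the intersection of two hulls is a hull. The issue is whether the intersection of two factors is a factor.

\begin{lma}[Ultrapower Axiom]\label{factors}
Suppose \(j\) has size at most \(\lambda\) and \(H\) is a factor of \(j\).
\begin{enumerate}[(1)]
\item \(j_H\) is an ultrapower embedding of size at most \(\lambda\), and in \(M_H\), \(k_H\) has size at most \(j_H(\lambda)\).
\item The factors of \(j\) contained in \(H\) are the images under \(k_H\) of the factors of \(j_H\). The factors of \(j\) containing \(H\) are the factors of \(k_H\) in the sense of \(M_H\).
\item \(H\) is determined by \(j_H\). Hence \(j\) has finitely many factors, and it is irreducible if and only if it has exactly two.
\item The hull generated by two factors is a factor.
\end{enumerate}
\begin{proof}
(1) Let \(k_H\) be the ultrapower by \(D\in M_H\), and let \([g]_D\) generate \(N\) over \(j\). Given \(y\in M_H\), choose \(f\) with \(k_H(y)=j(f)([g]_D)\). Then \(y\) is the value that \(j_H(f)\circ g\) takes \(D\)-almost everywhere. So the pair \(\langle g,D\rangle\) generates \(M_H\) over \(j_H\). The associated ultrafilter is derived from \(j\), so it has size at most \(\lambda\). The bound on \(k_H\) holds because \(N\) is generated by an ordinal below \(j(\lambda)=k_H(j_H(\lambda))\).

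(2) Suppose \(H'\subseteq H''\) are hulls and \(H''\) is a factor. By (1), the induced map \(e:M_{H'}\to M_{H''}\) is an ultrapower embedding. Since \(k_{H'}=k_{H''}\circ e\), it is internal if and only if \(k_{H'}\) is. Both assertions follow.

(3) If \(H'\) is a factor with \(j_{H'}=j_H\), then \(k_H\) and \(k_{H'}\) agree on \(j_H[V]\), and by Theorem \ref{DJ} they agree on the ordinals. As \(M_H\) is generated by an ordinal, they are equal. Thus factors correspond bijectively to isomorphism types of Rudin-Frol\'ik predecessors, and Theorem \ref{facts}(3) applies.

(4) This is Theorem \ref{facts}(2): the hull in question is the range of \(h\).
\end{proof}
\end{lma}

In particular, if \(H\) is a maximal proper factor, then \(k_H\) is irreducible in \(M_H\).

We next attach an ordinal to a factor lying over a smaller hull. It is a relativized form of the largest element of the Dodd parameter. Finite sets of ordinals carry their canonical wellorder, in which \(a<b\) if the largest element of the symmetric difference is in \(b\). For a hull \(H\) and an ordinal \(\gamma\), the hull generated by \(H\cup\gamma\) is
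\[H[\gamma]=\{f(b):f\in H,\ b\in[\gamma]^{<\omega}\}.\]

\begin{lma}[Ultrapower Axiom]\label{top}
Suppose \(H\) is a hull properly contained in a factor \(H'\). There is a nonempty finite set of ordinals \(a\in H'\) such that \(H'=\{f(a):f\in H\}\) and such that \(\beta=\max a\) does not belong to \(H[\beta]\).
\begin{proof}
By Lemma \ref{factors}(1), \(H'\) is the hull generated by a single ordinal \(x\). Let \(a\) be the least finite set of ordinals such that \(x=f(a)\) for some \(f\in H\). For such an \(f\), \(a\) is definable from \(f\) and \(x\), so \(a\in H'\). Hence \(H'=\{g(a):g\in H\}\), and \(a\neq\emptyset\) because \(H'\neq H\). If \(\beta\in H[\beta]\), then \(x\in H[\beta]\). So \(x=g(b)\) for some \(g\in H\) and some \(b\subseteq\beta\). But then \(b<a\), a contradiction.
\end{proof}
\end{lma}

We call \(a\) a {\it parameter} and \(\beta\) the {\it top generator} of \(H'\) over \(H\). Note that \(\beta\) is the least ordinal with \(H'\subseteq H[\beta+1]\), and that \(\beta\in H'\setminus H\). So if \(H_0\) and \(H_1\) are factors, neither containing the other, their top generators over \(H_0\cap H_1\) are distinct.

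The following proposition is the heart of the paper. When \(i\) is an elementary embedding of \(M\) and \(C\) is a class definable over \(M\), we write \(i(C)\) for the class obtained by applying \(i\) to the parameters of the definition.

\begin{prp}[Ultrapower Axiom]\label{key}
Let \(H_0\) and \(H_1\) be factors of \(j\), neither containing the other, which together generate \(N\). Write \(j_n:V\to M_n\) and \(k_n:M_n\to N\) for the embeddings associated with \(H_n\). Let \(H=H_0\cap H_1\), and let \(\beta_n\) be the top generator of \(H_n\) over \(H\). Assume that \(\beta_0<\beta_1\), and that in \(M_0\), \(k_0\) is irreducible and its size is tame.

Let \(x<j(\delta)\) be an ordinal that generates the hull \(H_1\), and let \(D\) be the \(M_0\)-ultrafilter on \(j_0(\delta)\) derived from \(k_0\) using \(x\). Then \(k_0(D)\in H\), and \(H\) is a factor.
\begin{proof}
Since \(k_0\) is internal, \(D\in M_0\). Since \(H_0\) and \(H_1\) generate \(N\), \(k_0\) is the ultrapower of \(M_0\) by \(D\), and \([\id]_D=x\).

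Let \(a_0\) be a parameter of \(H_0\) over \(H\). Put \(a=k_0^{-1}(a_0)\) and \(\beta=\max a\), so that \(k_0(\beta)=\beta_0\). Let \(X=[\beta+1]^{<\omega}\).

\begin{clm}\label{sound}
Every function from \(X\) to \(N\) that lies in \(M_0\) lies in \(N\), and \(k_0\restriction P(X)^{M_0}\in N\).
\end{clm}
\begin{proof}[Proof of Claim \ref{sound}]
Let \(\lambda_0\) be the size of \(k_0\) in \(M_0\). Then \(N\) is generated by \(H_0\) together with an ordinal below \(k_0(\lambda_0)\). Since \(\beta_0<\beta_1\), we have \(H_0\subseteq H[\beta_1]\). If \(k_0(\lambda_0)\leq\beta_1\), it follows that \(N=H[\beta_1]\), which is impossible because \(\beta_1\notin H[\beta_1]\). Therefore \(k_0(\beta)<\beta_1<k_0(\lambda_0)\), and so \(|X|<\lambda_0\) in \(M_0\). Now apply Lemma \ref{closure} in \(M_0\).
\end{proof}

We now construct two embeddings of \(M_0\) into one model which agree exactly on \(k_0^{-1}[H]\). Both \(N\) and \(k_1\) are definable over \(M_1\), so we may let
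\[p=k_1(k_1),\qquad q=k_1\restriction N.\]
These are elementary embeddings from \(N\) to \(k_1(N)\). The first is an internal ultrapower embedding of \(N\), and the second is definable over \(M_1\). For \(y\in N\),
\begin{equation}\label{equalizer}
p(y)=q(y)\iff y\in H_1.
\end{equation}
Indeed, \(p\circ k_1=q\circ k_1\). Conversely, if \(q(y)=p(y)\), then \(k_1(y)\) is in the range of \(k_1(k_1)\), so by elementarity \(y\) is in the range of \(k_1\).

Consider the elementary substructure
\[\{p(f)(p(a_0),q(a_0)):f\in H\}\]
of \(k_1(N)\), and let \(\rho:Q\to k_1(N)\) invert its transitive collapse. Since \(H_0=\{f(a_0):f\in H\}\) and \(p,q\) agree on \(H\), this substructure contains both \(p[H_0]\) and \(q[H_0]\). So we can define elementary embeddings \(h,i:M_0\to Q\) by
\[h=\rho^{-1}\circ p\circ k_0,\qquad i=\rho^{-1}\circ q\circ k_0.\]
The model \(Q\) is generated by \(i(a)\) over \(h\), and by \(h(a)\) over \(i\). Since \(p\circ k_0\) is internal to \(M_0\), so is \(h\). By Theorem \ref{DJ},
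\begin{equation}\label{below}
h(\alpha)\leq i(\alpha)\quad\text{for every ordinal }\alpha.
\end{equation}
By (\ref{equalizer}), \(h(y)=i(y)\) if and only if \(k_0(y)\in H\). Our goal is therefore to show that \(h(D)=i(D)\).

The embedding \(i\) is not internal to \(M_0\). The point is that \(M_1\) can see enough of it.

\begin{clm}\label{visible}
The model \(i(N)\) and the embedding \(i\restriction N:N\to i(N)\) are definable over \(M_1\) from parameters.
\end{clm}
\begin{proof}[Proof of Claim \ref{visible}]
By (\ref{below}), \(h(a)\in i(X)\). Hence \(i\) is the ultrapower of \(M_0\) by
\begin{align*}
F&=\{A\in P(X)^{M_0}:h(a)\in i(A)\}\\
&=\{A\in P(X)^{M_0}:p(a_0)\in q(k_0(A))\}.
\end{align*}
By Claim \ref{sound}, \(k_0\restriction P(X)^{M_0}\) belongs to \(N\), hence to \(M_1\). As \(q\) is definable over \(M_1\), the second expression shows that \(F\in M_1\).

The elements of \(i(N)\) are the points \([g]_F\) where \(g:X\to N\) is in \(M_0\). By Claim \ref{sound} all such \(g\) are in \(N\). So \(i\restriction N\) is the ultrapower of \(N\) by \(F\) formed with the functions in \(N\), and \(M_1\) can compute this ultrapower.
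\end{proof}

\begin{clm}\label{equal}
\(h(D)=i(D)\).
\end{clm}
\begin{proof}[Proof of Claim \ref{equal}]
In \(Q\), \(h(D)\) and \(i(D)\) are ultrafilters on the ordinal \(h(j_0(\delta))=i(j_0(\delta))\). If \(D\) has rank \(\eta\) in the seed order of \(M_0\), they have ranks \(h(\eta)\) and \(i(\eta)\) in that of \(Q\). So \(h(D)\wo i(D)\) in \(Q\) by (\ref{below}).

For the reverse inequality, note that the ultrapowers of \(Q\) by \(i(D)\) and \(h(D)\) are \(i(N)\) and \(h(N)\), and that the identity represents \(i(x)\) and \(h(x)\) respectively. Using the Ultrapower Axiom in \(Q\), take a comparison
\[u:i(N)\to N',\qquad v:h(N)\to N'\]
of these two ultrafilters. Then \(u\circ i\circ k_1\) and \(v\circ h\circ k_1\) are elementary embeddings from \(M_1\) to \(N'\). Since \(u\) is internal to \(i(N)\), Claim \ref{visible} shows that the first of them is definable over \(M_1\). Applying Theorem \ref{DJ} at the ordinal \(k_1^{-1}(x)\), we obtain \(u(i(x))\leq v(h(x))\). Thus \(i(D)\wo h(D)\) in \(Q\).
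\end{proof}

We have shown that \(k_0(D)\in H\). Let \(e_n=k_n^{-1}\circ k_H:M_H\to M_n\), and let \(\bar D\in M_H\) be such that \(e_0(\bar D)=D\). For \(A\subseteq j_H(\delta)\) in \(M_H\),
\begin{align*}
A\in\bar D&\iff x\in k_0(e_0(A))\\
&\iff x\in k_1(e_1(A))\\
&\iff k_1^{-1}(x)\in e_1(A).
\end{align*}
Since \(k_1^{-1}(x)\) generates \(M_1\), it follows that \(e_1\) is the ultrapower of \(M_H\) by \(\bar D\). So \(e_1\) is internal, and therefore so is \(k_H=k_1\circ e_1\).
\end{proof}
\end{prp}

\begin{thm}[Ultrapower Axiom]\label{intersection}
Suppose \(j\) has size at most \(\lambda\) and every Fr\'echet cardinal less than or equal to \(\lambda\) is tame. Then the intersection of two factors of \(j\) is a factor of \(j\).
\begin{proof}
We use induction on the number of factors of \(j\). By Lemma \ref{factors}(1) and (2), the induction hypothesis tells us that if two factors are contained in a common proper factor, their intersection is a factor.

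Let \(H_0\) and \(H_1\) be factors, which we may assume are proper. Choose maximal proper factors \(K_0\supseteq H_0\) and \(K_1\supseteq H_1\). We first check that \(K=K_0\cap K_1\) is a factor. This is trivial if \(K_0=K_1\). Otherwise neither contains the other, and by Lemma \ref{factors}(4) they generate \(N\). In \(M_{K_n}\), the embedding \(k_{K_n}\) is irreducible, and its size is a Fr\'echet cardinal no greater than \(j_{K_n}(\lambda)\), so it is tame by elementarity. The top generators of \(K_0\) and \(K_1\) over \(K\) are distinct. Hence Proposition \ref{key} applies, possibly with the indices exchanged, and \(K\) is a factor.

Now \(H_0\) and \(K\) are contained in \(K_0\), so \(H_0\cap K\) is a factor. Next, \(H_0\cap K\) and \(H_1\) are contained in \(K_1\), so their intersection is a factor. That intersection is \(H_0\cap H_1\).
\end{proof}
\end{thm}

\section{Irreducible ultrafilters}
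We first treat the case in which \(W\) is irreducible. In the terminology of \cite{UA}, the next proposition shows that \(W\) is then a Mitchell point. The last paragraph of its proof, which passes from the definability of an embedding to the Mitchell order, is in the spirit of Goldberg's analysis of the internal relation in \cite[Chapter 8]{UA}.

\begin{prp}[Ultrapower Axiom]\label{point}
Let \(W\) be a minimal irreducible ultrafilter on \(\lambda\), and suppose every Fr\'echet cardinal less than or equal to \(\lambda\) is tame. If \(U\swo W\) is a nonprincipal uniform ultrafilter on a cardinal \(\mu\), then \(M_W\) is closed under \(\mu\)-sequences and \(U\mo W\).
\begin{proof}
Since \(U\swo W\), we have \(\mu\leq\lambda\). Take a comparison of \(U\) and \(W\) whose ranges \(H_U\) and \(H_1\) generate its target \(N\), and let \(j:V\to N\) be the resulting embedding. Let \(x_U\) and \(x\) be the images in \(N\) of \([\id]_U\) and \([\id]_W\). Then \(x_U<x<j(\lambda)\), and these two ordinals generate \(N\). In particular \(j\) has size at most \(\lambda\).

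If \(H_1\subseteq H_U\), then \(W\rf U\), and so \(W\wo U\) by Lemma \ref{RFseed}. This is false, so \(H_U\) is a proper factor. Let \(H_0\) be a maximal proper factor containing it. Then \(H_0\) and \(H_1\) generate \(N\), so \(H_1\not\subseteq H_0\). By Theorem \ref{intersection}, \(H=H_0\cap H_1\) is a factor, and it is properly contained in \(H_1\). Since \(W\) is irreducible,
\[H=j[V].\]
As \(U\) is nonprincipal, \(H_0\neq j[V]\), and so \(H_0\not\subseteq H_1\). We adopt the notation of Proposition \ref{key}; thus \(M_1=M_W\) and \(j_1=j_W\).

We claim that \(\beta_0<\beta_1\). Otherwise \(\beta_1<\beta_0\). Let \(a_1\) be a parameter of \(H_1\) over \(H\), and let \(\pi:[\Ord]^{<\omega}\to\Ord\) be the order isomorphism. The ordinal \(\pi(a_1)\) generates \(H_1\), so \(x\leq\pi(a_1)\) by the minimality of \(W\). Every ordinal less than or equal to \(\pi(a_1)\) has the form \(\pi(b)\) with \(b\subseteq\beta_1+1\subseteq\beta_0\), and so belongs to \(H[\beta_0]\). In particular \(x_U\) and \(x\) do, so \(N=H[\beta_0]\). This contradicts \(\beta_0\notin H[\beta_0]\).

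As in the proof of Theorem \ref{intersection}, \(k_0\) is irreducible of tame size in \(M_0\). So Proposition \ref{key} applies with \(\delta=\lambda\), and it shows that the ultrafilter \(D\) derived from \(k_0\) using \(x\) is in the range of \(j_0\). Its preimage is \(\{A\subseteq\lambda:x\in j(A)\}=W\). Thus \(D=j_0(W)\), which means that
\[k_0=j_0(j_W),\qquad N=j_0(M_W),\qquad x=j_0([\id]_W).\]
The embeddings \(k_1\) and \(j_0\restriction M_W\) from \(M_W\) to \(N\) therefore agree on \(j_W[V]\) and at \([\id]_W\). Hence they are equal, and \(j_0\restriction M_W\) is definable over \(M_W\).

Let \(y=k_0^{-1}(x_U)\). Then \(U\) is derived from \(j_0\) using \(y\), and since \(U\) is uniform, \(j_0(\alpha)<y<j_0(\mu)\) for all \(\alpha<\mu\). By Lemma \ref{closure}, \(j_W\restriction\alpha\in M_W\) for all \(\alpha<\mu\). Applying \(j_0\) to this fact gives \(k_0\restriction y\in N\subseteq M_W\). For \(\alpha<\mu\), we have \(k_1(\alpha)=j_0(\alpha)<y\) and
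\[k_1(j_W(\alpha))=k_0(j_0(\alpha))=(k_0\restriction y)(k_1(\alpha)).\]
This equation defines \(j_W\restriction\mu\) over \(M_W\). So \(M_W\) is closed under \(\mu\)-sequences. In particular \(P(\mu)\subseteq M_W\), and
\[U=\{A\subseteq\mu:y\in k_1(A)\}\in M_W.\qedhere\]
\end{proof}
\end{prp}

The converse rests on a simple observation.

\begin{lma}[Ultrapower Axiom]\label{initial}
Suppose \(U\) is a uniform ultrafilter on a tame cardinal \(\mu\) and \(A\wo U\) is minimal. Then every inner model containing \(U\) contains \(A\).
\begin{proof}
We may assume \(A\swo U\). An inner model \(M\) containing \(U\) contains \(P(\mu)\), and hence \(H(\mu^+)\). Since \(2^{<\mu}=\mu\), the sequence \(\langle A_\alpha:0<\alpha<\mu\rangle\) given by Theorem \ref{facts}(1) belongs to \(H(\mu^+)\). So \(M\) can compute \(A\).
\end{proof}
\end{lma}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose first that \(U\in M_W\), and let \(A\rf W\) be minimal and irreducible. Then \(U\in M_A\), since \(M_W\subseteq M_A\). As \(A\notin M_A\), Lemma \ref{initial} shows that \(A\wo U\) fails. So \(U\swo A\).

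We prove the converse by induction on the number of factors of \(j_W\), simultaneously for all \(\lambda\), \(U\), and \(W\). By elementarity, the induction hypothesis is also true in every ultrapower of \(V\). If \(W\) is principal there is nothing to prove.

Otherwise, by Theorem \ref{facts}(3) there is a minimal irreducible \(A\rf W\). Let \(k:M_A\to M_W\) be the internal ultrapower embedding witnessing this. By assumption \(U\swo A\), so by Proposition \ref{point}, \(U\in M_A\) and \(M_A\) is closed under \(\mu\)-sequences. By Lemma \ref{factors}, \(k\) is the ultrapower of \(M_A\) by some \(W'\in M_A\) on \(j_A(\lambda)\), and it has fewer factors than \(j_W\). By the induction hypothesis in \(M_A\), it suffices to show that in \(M_A\), \(U\swo B\) for every minimal irreducible \(B\rf W'\).

Suppose instead that \(B\wo U\) in \(M_A\) for some such \(B\). Then \(B\) is on a cardinal no greater than \(\mu\). By the closure of \(M_A\), \(B\) is an ultrafilter in \(V\), the ultrapower of \(M_A\) by \(B\) is \(j_B\restriction M_A\), and, using Theorem \ref{facts}(1), \(B\wo U\) holds in \(V\). Let \(k':j_B(M_A)\to M_W\) be the internal ultrapower embedding witnessing \(B\rf W'\) in \(M_A\). Then
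\[j_W=k'\circ j_B\circ j_A=k'\circ j_B(j_A)\circ j_B,\]
and \(k'\circ j_B(j_A)\) is an internal ultrapower embedding of \(M_B\). So \(B\rf W\). Choose a minimal irreducible \(A'\rf B\). Then \(A'\rf W\), and by Lemma \ref{RFseed}, \(A'\wo B\wo U\). This contradicts our assumption on \(U\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Under GCH every uncountable cardinal is tame, so Theorem \ref{general} applies for all \(\lambda\). If \(W\) is minimal and irreducible, then \(W\) is the only minimal irreducible \(A\rf W\). Hence on minimal irreducible ultrafilters the Mitchell order coincides with the seed order, which is a wellorder.

If \(W\) is minimal, nonprincipal, and not irreducible, choose a minimal irreducible \(A\rf W\). Then \(A\neq W\), so \(A\swo W\) by Lemma \ref{RFseed}. By Theorem \ref{general}, neither \(A\mo W\) nor \(W\mo A\).
\end{proof}

\begin{rmk}
Under GCH, Theorem \ref{main} includes the linearity theorems of \cite{MO}. The proof of \cite[Theorem 3.9]{MO} uses the solidity of the larger ultrafilter only, and so shows that a Dodd solid \(W\) has all its seed order predecessors in \(M_W\). By Lemma \ref{RFseed}, such a \(W\) is irreducible. Nonprincipal normal fine ultrafilters are isomorphic to Dodd solid ones under GCH, again by \cite{MO}.
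\end{rmk}

The essential use of tameness is in Claim \ref{sound}. If, for example, \(k_0\) has size \(\gamma^+\) and \(2^\gamma>\gamma^+\), then \(k_0\restriction P(\gamma)\) need not lie in \(N\), and we do not know how to show that the ultrafilter \(F\) of Claim \ref{visible} belongs to \(M_1\). A positive answer to the first question below would settle Question \ref{question}. The second asks for the remaining part of Schlutzenberg's theorem that can be stated without an extender sequence.

\begin{qst}[Ultrapower Axiom]
Is every Fr\'echet cardinal tame? Assuming \textnormal{GCH}, is every irreducible ultrafilter isomorphic to a Dodd solid one?
\end{qst}

\end{document}
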